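\documentclass[12pt,reqno]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ray}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}
\begin{document}

\title{On the equivalence classes of mutually unbiased bases from bent and planar functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two of the complete sets of mutually unbiased bases constructed in [W.~M.~Kantor, MUBs from bent functions, arXiv:2605.17594] are unitarily equivalent. A criterion was previously available for quadratic functions only. We also recover the affine plane of a planar function from its bases, which answers a question of Kantor from 2012, and we classify the sets that come from the Coulter-Matthews functions.
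\vspace*{3mm}

\noindent \textbf{Keywords:} mutually unbiased bases, bent function, planar function, affine plane, unitary equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Two orthonormal bases of $\C^N$ are \textit{unbiased} if $|(u,v)|^2=1/N$ for every $u$ in the first and every $v$ in the second. The order and the phases of the vectors play no role, so by a \textit{basis} we mean a set of $N$ pairwise orthogonal $1$-spaces, which we call \textit{rays}. A set of mutually unbiased bases (MUBs) has at most $N+1$ members, and it is \textit{complete} if it has exactly that many. Complete sets exist when $N$ is a prime power \cite{WF}, and none is known in any other dimension. It has been conjectured that their existence is tied to that of planes of order $N$ \cite{SPR}. Two sets of MUBs are \textit{equivalent} if a unitary map takes one to the other. The unitary maps which take a set $\cF$ to itself form its automorphism group $\Aut(\cF)$.

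Let $p$ be an odd prime, $V=\F_p^n$, $N=p^n$ and $\zeta=e^{2\pi i/p}$. A function $f:V\to V$ is \textit{planar} if $D_af(x):=f(x+a)-f(x)$ is a permutation for each $a\ne0$, and it is \textit{quadratic} if each $D_af$ is affine. Two functions $f,\,g$ are \textit{EA-equivalent} if $g\circ A=M\circ f+s$ for an affine permutation $A$, a linear permutation $M$ and an affine map $s$. A planar function has an affine plane $\pi(f)$, whose point set is $V\times V$ and whose lines are $x=c$ and $y=f(x+a)+b$, cf. \cite{DO}. By a theorem of Roy and Scott \cite{RS}, it also has a complete set $\cF^f$ of MUBs in $\C^V$, which consists of the standard basis and the $N$ bases
\[
\big\{\ray{x\mapsto\zeta^{a\cdot x+b\cdot f(x)}}:\,a\in V\big\},\qquad b\in V.
\]

Calderbank, Cameron, Kantor and Seidel \cite{CCKS} attached a complete set to each symplectic spread, and reduced the equivalence of these sets to that of the spreads; see also \cite{Ab} for their automorphism groups. Their method rests on a Heisenberg group that fixes every basis, and it covers the sets defined by quadratic functions. Kantor \cite[Example 3.7]{Ka12} observed that there is no such group for $\cF^f$ when $f$ is one of the nonquadratic planar functions of Coulter and Matthews \cite{CM}. In \cite[Remark 3.8]{Ka12}, he asked where the plane $\pi(f)$ is to be found in $\cF^f$. He showed that there is no invariant description in which the bases become the parallel classes, and left open whether the plane can be reconstructed in some other way. More recently, he unified the two constructions by means of \textit{mubent sets}, i.e., sets of $N$ functions $\F_p^n\to\Z_p$, or $\F_2^n\to\Z_4$, with pairwise bent differences \cite{Ka26}. The unitary equivalence problem for the resulting complete sets is left open in \cite[Section 4]{Ka26}.

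In this paper, we answer both questions. Our arguments are elementary, and use the automorphisms that are diagonal in one basis in place of the Heisenberg group. Section 2 contains the basic properties of these automorphisms. We solve the equivalence problem in Section 3, construct the plane in Section 4, and apply the results to planar functions in Section 5. The main conclusions are as follows.
\begin{enumerate}
\item[(i)] If a mubent set has a nonquadratic difference, then its MUBs determine it up to an affine change of variables, the addition of one common function, and affine terms.
\item[(ii)] In any dimension $N$, a complete set with $N^2$ automorphisms modulo scalars that are diagonal in one of its bases determines an affine plane of order $N$. For $\cF^f$ this plane is $\pi(f)$.
\item[(iii)] The sets $\cF^f$ and $\cF^g$ are equivalent if and only if $f$ and $g$ are EA-equivalent. For nonquadratic $f$, this happens if and only if $\pi(f)\cong\pi(g)$.
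\item[(iv)] The Coulter-Matthews functions yield exactly $\varphi(2n)/2$ equivalence classes in dimension $3^n$, $n\ge2$, where $\varphi$ is Euler's function.
\end{enumerate}

\section{Preliminaries}

From now on $N\ge2$, and every set of MUBs is assumed to have at least three members. Let $\T$ be the group of complex numbers of modulus $1$. For a set $\cF$ of MUBs and a member $\cB$ of $\cF$, we define
\begin{align*}
E(\cB)&=\{e\in\Aut(\cF):\,e\text{ fixes every ray of }\cB\},\\
T(\cB)&=\{e\in E(\cB):\,e\,\cC=\cC\text{ for all }\cC\in\cF\}.
\end{align*}
These groups consist of diagonal matrices with respect to $\cB$, so they are abelian. We write $\overline{E}(\cB)$ and $\overline{T}(\cB)$ for their quotients by the group of scalars.

\begin{lemma}\label{lem_semi}
A nonscalar element of $E(\cB)$ fixes no ray of any other member of $\cF$. In particular, $|\overline{T}(\cB)|\le N$ and $|\overline{E}(\cB)|\le N(|\cF|-1)$.
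\end{lemma}
\begin{proof}
A vector that spans such a ray has no zero coordinate with respect to $\cB$. A diagonal matrix with such an eigenvector is a scalar. Thus $\overline{T}(\cB)$ acts semiregularly on each of the other members, and $\overline{E}(\cB)$ acts semiregularly on their union.
\end{proof}

We call $\cB$ a \textit{translation basis} of $\cF$ if $|\overline{T}(\cB)|=N$. If $\cF$ is complete and $|\overline{E}(\cB)|=N^2$, then we call $\cB$ a \textit{full basis}. Both notions are preserved by equivalences.

\begin{lemma}\label{lem_conj}
Let $\cB,\,\cB'\in\cF$. If $E(\cB)$ is transitive on $\cF\setminus\{\cB\}$ and $E(\cB')$ is transitive on $\cF\setminus\{\cB'\}$, then some automorphism of $\cF$ maps $\cB$ to $\cB'$.
\end{lemma}
\begin{proof}
Assume that $\cB\ne\cB'$, and take a third member $\cC$. An element of $E(\cB')$ maps $\cB$ to $\cC$, and an element of $E(\cB)$ maps $\cC$ to $\cB'$.
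\end{proof}

We next describe the construction of \cite{Ka26}, allowing arbitrary abelian groups and arbitrary complex phases. Let $V$ be an additive abelian group of order $N$ with character group $\widehat V$, and equip $\C^V$ with the usual inner product. Let $\delta_x$ be the indicator function of $x\in V$, and set $\cB_\infty=\{\ray{\delta_x}:\,x\in V\}$. The translates and the Fourier transform of a function $u$ are
\[
S_au(x)=u(x+a),\qquad \widehat u(\chi)=\frac1{\sqrt N}\sum_{x\in V}u(x)\overline{\chi(x)}.
\]
A \textit{phase} is a function $\psi:V\to\T$. It is \textit{affine} if it is a constant multiple of a character, \textit{quadratic} if $S_a\psi/\psi$ is affine for all $a\in V$, and \textit{bent} if $\widehat\psi$ is a phase on $\widehat V$. Each phase $\psi$ gives a basis
\[
\cB_\psi=\{\ray{\chi\psi}:\,\chi\in\widehat V\},
\]
which is unbiased to $\cB_\infty$. We have $\cB_\psi=\cB_\phi$ if and only if $\psi/\phi$ is affine. Since $(\chi\psi,\chi'\phi)=\sqrt N\,\widehat{\psi/\phi}\,(\chi'/\chi)$, the bases $\cB_\psi$ and $\cB_\phi$ are unbiased if and only if $\psi/\phi$ is bent.

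A \textit{bent system} on $V$ is a set $\Psi$ of at least two phases such that the quotient of any two distinct members is bent. It defines the set of MUBs
\[
\cF(\Psi)=\{\cB_\infty\}\cup\{\cB_\psi:\,\psi\in\Psi\}.
\]
We say that $\Psi$ is \textit{quadratic} if all the quotients of its members are quadratic. We say that it is \textit{closed} if, for all $\psi_1,\psi_2,\psi_3\in\Psi$, the phase $\psi_1\psi_2/\psi_3$ is the product of a member of $\Psi$ and an affine phase. The complete sets of \cite{Ka26} are obtained by taking for $\Psi$ the phases $\zeta^B$, or $i^B$ in characteristic two, with $B$ in a mubent set. For a planar function $f$, we have $\cF^f=\cF(\Psi_f)$ with $\Psi_f=\{\zeta^{b\cdot f}:\,b\in V\}$. This system is closed, and it is quadratic exactly when $f$ is.

\begin{lemma}\label{lem_T}
In $\cF(\Psi)$, the group $T(\cB_\infty)$ consists of the multiplications by affine phases, so $\cB_\infty$ is a translation basis. Conversely, a set of MUBs with a translation basis is equivalent to $\cF(\Psi)$ for some bent system $\Psi$.
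\end{lemma}
\begin{proof}
The multiplications by affine phases lie in $T(\cB_\infty)$ and form $N$ classes modulo scalars. The first claim now follows from Lemma \ref{lem_semi}.

Let $\cB$ be a translation basis of $\cF$. For $e\in T(\cB)$, let $\xi_1(e),\ldots,\xi_N(e)$ be its eigenvalues on the rays of $\cB$. If $e$ is not a scalar, then it permutes the rays of another member of $\cF$ without fixed points, so $\tr(e)=0$. Hence the sum of the characters $\xi_j/\xi_1$ of $\overline{T}(\cB)$ is the regular character, and each character of $\overline{T}(\cB)$ occurs exactly once among them. This labels the rays of $\cB$ by the character group $V$ of $\overline{T}(\cB)$, in such a way that $T(\cB)$ becomes the group of multiplications by affine phases. Every other member of $\cF$ is the orbit under $T(\cB)$ of a ray spanned by a phase $\psi$, and so equals $\cB_\psi$.
\end{proof}

An \textit{abelian $(N,N,N,1)$-relative difference set} (RDS) is an $N$-subset $D$ of an abelian group $G$ of order $N^2$ with the following property: for some subgroup $Z$ of order $N$, the quotients of distinct elements of $D$ cover each element of $G\setminus Z$ exactly once and no element of $Z$. Two RDSs are \textit{equivalent} if a group isomorphism maps one onto a translate of the other. We shall need the following result.

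\begin{thm}\label{thm_BJS}\cite{BJS}
If an abelian $(N,N,N,1)$-RDS exists, then $N$ is a prime power.
\end{thm}

\section{Equivalences among the sets from bent functions}

Let $\Psi$ and $\Psi'$ be bent systems on $V$ and $V'$ respectively. For a bijection $A:V'\to V$ and a phase $\gamma$ on $V'$, define a unitary map $\C^V\to\C^{V'}$ by
\[
U_{\gamma,A}(u)=\gamma\cdot(u\circ A).
\]
We say that $\Psi$ and $\Psi'$ are \textit{affinely equivalent} if there are an affine bijection $A$ and a phase $\gamma$ such that $U_{\gamma,A}(\Psi)$ and $\Psi'$ coincide modulo affine phases. In this case $U_{\gamma,A}$ maps $\cF(\Psi)$ to $\cF(\Psi')$. For $\phi\in\Psi$, the \textit{dual} of $\Psi$ at $\phi$ is the following set of phases on $\widehat V$:
\[
\Psi^\phi=\{1\}\cup\big\{\widehat{\psi/\phi}:\,\psi\in\Psi,\ \psi\ne\phi\big\}.
\]
The next theorem solves the equivalence problem. It does not require the sets to be complete.

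\begin{thm}\label{thm_bent}
Let $\Psi$ and $\Psi'$ be bent systems.
\begin{enumerate}
\item[(i)] If $\Psi$ is not quadratic, then every equivalence from $\cF(\Psi)$ to $\cF(\Psi')$ has the form $U_{\gamma,A}$ with $A$ affine. In particular, the two sets are equivalent if and only if $\Psi$ and $\Psi'$ are affinely equivalent.
\item[(ii)] If $\Psi$ is quadratic, then its duals are bent systems, and the two sets are equivalent if and only if $\Psi'$ is affinely equivalent to $\Psi$ or to one of its duals.
\item[(iii)] If both $\Psi$ and $\Psi'$ are closed, then the two sets are equivalent if and only if $\Psi$ and $\Psi'$ are affinely equivalent.
\end{enumerate}
\end{thm}

The proof needs two lemmas. The first describes the equivalences that preserve the standard basis, and the second decides whether another member can take its place. We write $\cB'_\infty$ for the standard basis of $\C^{V'}$.

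\begin{lemma}\label{lem_mono}
Let $U$ be an equivalence from $\cF(\Psi)$ to $\cF(\Psi')$ with $U\cB_\infty=\cB'_\infty$. Then $U=U_{\gamma,A}$ with $A$ affine, and $\Psi$ is affinely equivalent to $\Psi'$.
\end{lemma}
\begin{proof}
By assumption $U=U_{\gamma,A}$ for some phase $\gamma$ and some bijection $A$. Conjugation by $U$ maps $T(\cB_\infty)$ onto $T(\cB'_\infty)$, and it turns multiplication by $\chi$ into multiplication by $\chi\circ A$. By Lemma \ref{lem_T}, the phase $\chi\circ A$ is affine for every $\chi\in\widehat V$. That is,
\[
\chi\big(A(x+y)-A(x)-A(y)+A(0)\big)=1\quad\text{for all }\chi\in\widehat V\text{ and }x,y\in V'.
\]
Hence $A$ is affine. It follows that $U\cB_\psi=\cB_{U\psi}$ for each $\psi\in\Psi$, so $U(\Psi)$ and $\Psi'$ coincide modulo affine phases.
\end{proof}

\begin{lemma}\label{lem_second}
Let $\phi\in\Psi$. Then $\cB_\phi$ is a translation basis of $\cF(\Psi)$ if and only if $\Psi$ is quadratic. If so, then $\Psi^\phi$ is a bent system, and $u\mapsto\widehat{u/\phi}$ is an equivalence from $\cF(\Psi)$ to $\cF(\Psi^\phi)$ that maps $\cB_\phi$ to the standard basis.
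\end{lemma}
\begin{proof}
After dividing by $\phi$, we may assume that $\phi=1$. Let $e\in T(\cB_1)$. The characters are eigenvectors both of $e$ and of the maps $S_a$, so $e$ commutes with every $S_a$. Since $e$ preserves $\cB_\infty$, we have $e\delta_0=c\,S_b\delta_0$ for some $c\in\T$ and $b\in V$. The translates of $\delta_0$ span $\C^V$, and therefore $e=c\,S_b$.

Thus $\cB_1$ is a translation basis if and only if every $S_b$ fixes every $\cB_\psi$ with $\psi\in\Psi$. Since $S_b\cB_\psi=\cB_{S_b\psi}$, this means that all the quotients $S_b\psi/\psi$ are affine. The first claim follows.

Suppose now that $\Psi$ is quadratic, and take $\psi\in\Psi\setminus\{1\}$. The rays $\ray{S_b\psi}$, $b\in V$, belong to $\cB_\psi$. We have $\widehat{S_b\psi}(\chi)=\chi(b)\widehat\psi(\chi)$, and $\widehat\psi$ is a phase. The Fourier transform thus maps these rays onto the $N$ rays of $\cB_{\widehat\psi}$, and so it maps $\cB_\psi$ to $\cB_{\widehat\psi}$. It also maps $\cB_1$ to the standard basis of $\C^{\widehat V}$, and $\cB_\infty$ to the basis of the constant phase $1$. The image of $\cF(\Psi)$ is therefore $\cF(\Psi^\phi)$. Since this image is a set of MUBs, $\Psi^\phi$ is a bent system.
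\end{proof}

We can now prove Theorem \ref{thm_bent}. In each part the stated condition is sufficient, by the definition of affine equivalence and Lemma \ref{lem_second}. Conversely, let $U$ be an equivalence from $\cF(\Psi)$ to $\cF(\Psi')$, and set $\cB=U^{-1}\cB'_\infty$. By Lemma \ref{lem_T}, $\cB$ is a translation basis of $\cF(\Psi)$.

If $\Psi$ is not quadratic, then $\cB=\cB_\infty$ by Lemma \ref{lem_second}, and Lemma \ref{lem_mono} gives (i). Suppose that $\Psi$ is quadratic. If $\cB=\cB_\infty$, then Lemma \ref{lem_mono} applies directly. If $\cB=\cB_\phi$, then we apply it to the equivalence from $\cF(\Psi^\phi)$ to $\cF(\Psi')$ obtained by composing $U$ with the inverse of the map in Lemma \ref{lem_second}. This gives (ii).

Finally, suppose that both systems are closed. For $\psi,\phi\in\Psi$, multiplication by $\psi/\phi$ lies in $E(\cB_\infty)$ and maps $\cB_\phi$ to $\cB_\psi$. Hence $E(\cB_\infty)$ is transitive on the other members of $\cF(\Psi)$. The same holds for $E(\cB'_\infty)$ in $\cF(\Psi')$, and so for $E(\cB)$ in $\cF(\Psi)$. By Lemma \ref{lem_conj}, we may compose $U$ with an automorphism of $\cF(\Psi)$ so that $U\cB_\infty=\cB'_\infty$. Then (iii) follows from Lemma \ref{lem_mono}, and Theorem \ref{thm_bent} is proved.
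\vspace*{3mm}

Let us restate (i) for two mubent sets $\beth,\,\beth'$ of functions $\F_p^n\to\Z_p$, where some difference of members of $\beth$ has degree at least $3$. Their complete sets are equivalent if and only if
\[
\{B\circ A+C:\,B\in\beth\}=\beth'\quad\text{modulo affine functions}
\]
for an affine permutation $A$ and a function $C:\F_p^n\to\Z_p$. Indeed, the phase $\gamma$ of an affine equivalence is here necessarily a constant multiple of some $\zeta^C$.

\section{The affine plane of a complete set with a full basis}

Let $\cF$ be a complete set in dimension $N$ with a full basis $\cB$, and write $E=E(\cB)$, $T=T(\cB)$. Let $X$ be the set of homomorphisms $\xi:E\to\T$ such that $\xi(cI)=c$ for all $c\in\T$. The eigenvalues on the rays of $\cB$ give elements $\xi_1,\ldots,\xi_N$ of $X$, and we set $D=\{\xi_1,\ldots,\xi_N\}$. The character group $G$ of $\overline E$ acts regularly on $X$ by multiplication. Let $Z$ be the subgroup of the characters that are trivial on $\overline T$. We define an incidence structure $\Pi(\cF)$ as follows:
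\begin{center}
the points are the elements of $X$;\\
the lines are the sets $gD$, $g\in G$, and the orbits of $Z$ on $X$.
\end{center}
Division by an element of $X$ identifies $X$ with $G$, so we may regard $D$ as a subset of $G$ defined up to translation.

\begin{thm}\label{thm_plane}
Let $\cF$ be a complete set of MUBs in $\C^N$ that has a full basis.
\begin{enumerate}
\item[(i)] The set $D$ is an abelian $(N,N,N,1)$-RDS, $\Pi(\cF)$ is an affine plane of order $N$, and $N$ is a prime power.
\item[(ii)] The equivalence class of $D$ and the isomorphism class of $\Pi(\cF)$ do not depend on the choice of the full basis.
\item[(iii)] Two complete sets with full bases are equivalent if and only if their RDSs are equivalent.
\end{enumerate}
\end{thm}

The passage from an RDS to a set of MUBs is due to Godsil and Roy \cite{GR}; see also \cite{BS} for the relation between the two notions. Theorem \ref{thm_plane} inverts this passage at the level of unitary equivalence classes. We first compute the traces of the elements of $E$.

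\begin{lemma}\label{lem_trace}
The group $\overline E$ acts regularly on the $N^2$ rays outside $\cB$, the members of $\cF\setminus\{\cB\}$ are the orbits of $\overline T$, and $|\overline T|=N$. For $e\in E$, we have
\[
|\tr(e)|^2=\begin{cases}N^2,&\text{if $e$ is a scalar},\\
0,&\text{if $e\in T$ is not a scalar},\\
N,&\text{if $e\notin T$}.\end{cases}
\]
\end{lemma}
\begin{proof}
The action is regular by Lemma \ref{lem_semi}. Hence the abelian group $E$ is transitive on $\cF\setminus\{\cB\}$, and an element that fixes one of these bases fixes them all. Thus $T$ is the stabilizer of each of them, which proves the first assertion.

Let $v$ be a unit vector in a ray of some $\cC\in\cF\setminus\{\cB\}$. All its coordinates with respect to $\cB$ have squared modulus $1/N$, so $(ev,v)=\tr(e)/N$. If $e\in T$ is not a scalar, then $ev$ spans another ray of $\cC$ and $(ev,v)=0$. If $e\notin T$, then $e\,\cC\ne\cC$ and $|(ev,v)|^2=1/N$.
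\end{proof}

\begin{lemma}\label{lem_rds}
For $g\in G$, the number of pairs $(j,k)$ with $\xi_j/\xi_k=g$ is $N$ if $g=1$, is $0$ if $g\in Z\setminus\{1\}$, and is $1$ if $g\notin Z$.
\end{lemma}
\begin{proof}
Write $[P]$ for the truth value, $1$ or $0$, of a statement $P$. By Lemma \ref{lem_trace}, for $e\in\overline E$ we have
\[
\sum_{j,k}(\xi_j/\xi_k)(e)=N^2[e=1]+N-N[e\in\overline T].
\]
We multiply both sides by $\overline{g(e)}$ and average over $\overline E$. The left hand side becomes the number in question, and the right hand side becomes $1+N[g=1]-[g\in Z]$.
\end{proof}

We now deduce Theorem \ref{thm_plane}. By Lemma \ref{lem_rds}, the $\xi_j$'s are distinct and form an RDS relative to $Z$. So $N$ is a prime power by Theorem \ref{thm_BJS}. Two points in different $Z$-orbits lie in exactly one translate of $D$, and two points in the same orbit lie in none. There are $N^2$ points and each line has $N$ of them, so $\Pi(\cF)$ is an affine plane of order $N$. This proves (i).

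An equivalence that maps one chosen full basis to another induces, by conjugation, an isomorphism between the groups $E$ which respects $T$ and the eigenvalues. It thus induces an equivalence of the RDSs and an isomorphism of the planes. By Lemmas \ref{lem_conj} and \ref{lem_trace}, any two full bases of $\cF$ lie in the same orbit of $\Aut(\cF)$. This proves (ii) and the necessity in (iii).

For the sufficiency, choose unit vectors $b_d$, $d\in D$, in the rays of $\cB$ such that $\sum_d b_d$ spans a ray of another member of $\cF$. By Lemma \ref{lem_trace}, the rays outside $\cB$ are spanned by the vectors $\sum_{d\in D}\lambda(d)b_d$, where $\lambda$ runs over the characters of $G$. Two of them lie in the same basis if and only if the two characters agree on $Z$. A translation of $D$ only multiplies each of these vectors by a scalar. Hence the equivalence class of $D$ determines that of $\cF$, and Theorem \ref{thm_plane} is proved.

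\section{Equivalence classes of the sets from planar functions}

In this section $V=\F_p^n$ with $p$ odd, and $N=p^n$. For a planar function $f$ on $V$, let $\Gamma(f)$ be the group of those affine permutations $A$ for which $f\circ A-M\circ f$ is affine for some linear permutation $M$. No nonzero component $b\cdot f$ is affine, so $M$ is determined by $A$. Our goal is the following theorem.

\begin{thm}\label{thm_planar}
Let $f$ and $g$ be planar functions on $V$.
\begin{enumerate}
\item[(i)] The set $\cF^f$ has a full basis, and $\Pi(\cF^f)\cong\pi(f)$. The sets $\cF^f$ and $\cF^g$ are equivalent if and only if $f$ and $g$ are EA-equivalent.
\item[(ii)] If $f$ is not quadratic, then $\cF^f$ and $\cF^g$ are equivalent if and only if the affine planes $\pi(f)$ and $\pi(g)$ are isomorphic. Moreover, both $\Aut(\cF^f)/\T$ and $\Aut(\pi(f))$ have order $N^2|\Gamma(f)|$.
\item[(iii)] If $f$ is quadratic, then the sets $\cF^g$ with $\pi(g)\cong\pi(f)$ fall into at most two equivalence classes, and this bound is attained.
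\end{enumerate}
\end{thm}

For (ii), we need to know the isomorphisms between the planes. These were determined by Dempwolff and R\"oder \cite{DR} for monomials, and the shift groups of a given plane were studied in general by Knarr and Stroppel \cite{KS}. The next three lemmas belong to that circle of ideas, and we include direct proofs.

We call the lines $x=c$ of $\pi(f)$ \textit{vertical}, and we call $a$ the \textit{slope} of the line $y=f(x+a)+b$. Two nonvertical lines are parallel if and only if they have the same slope. Let $G$ be the group of the collineations $(x,y)\mapsto(x+u,y+v)$, and let $Z$ be the subgroup defined by $u=0$. Then $Z$ is the group of all translations of $\pi(f)$ in the vertical direction. Both on the vertical lines and on the slopes, $G$ induces the group $R=\{x\mapsto x+u:\,u\in V\}$. We use two standard facts from \cite[Chapter IV]{HP}.
\begin{enumerate}
\item[(a)] A nonidentity collineation of a projective plane has an axis if and only if it has a center. In that case every fixed line other than the axis contains the center, and every fixed point other than the center lies on the axis.
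\item[(b)] Translations of an affine plane in different directions commute.
\end{enumerate}

\begin{lemma}\label{lem_reg}
Let $H$ be a group of collineations of $\pi(f)$ that centralizes $Z$. If $H$ induces a regular permutation group on the vertical lines, or on the slopes, then this permutation group is $R$.
\end{lemma}
\begin{proof}
Let $C$ be the centralizer of $Z$ in $\Aut(\pi(f))$, so that $C$ contains $G$ and $H$. We work in the projective closure. Let $\ell_\infty$ be the line at infinity, and let $Y$ be the common point of the vertical lines.

Suppose that $c\in C$ fixes two vertical lines. After multiplying $c$ by an element of $Z$, we may assume that it fixes an affine point of the first line, and hence all its points. If $c\ne1$, then by (a) its center lies on the second line and on $\ell_\infty$, so it is $Y$. In any case $c$ fixes all vertical lines.

Suppose that $c\in C$ fixes two slopes. In the same way we may assume that it fixes all lines of the first slope. If $c\ne1$, then its axis contains $Y$ and the point at infinity of the second slope, so it is $\ell_\infty$. In any case $c$ fixes all slopes.

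In either action, $C$ thus induces a transitive group of degree $N$ in which only the identity fixes two points. If this group has order $Nm$, then it has $Nm-1-N(m-1)=N-1$ elements without fixed points. Hence $R$ is its only regular subgroup.
\end{proof}

\begin{lemma}\label{lem_vert}
If $f$ is not quadratic, then every isomorphism $\theta:\pi(g)\to\pi(f)$ maps vertical lines to vertical lines.
\end{lemma}
\begin{proof}
Otherwise $\theta Z\theta^{-1}$ is a group of $N$ translations of $\pi(f)$ in a nonvertical direction. It is regular on the vertical lines, and it centralizes $Z$ by (b). By Lemma \ref{lem_reg}, for each $u\in V$ it contains a map of the form $(x,y)\mapsto(x+u,\,y+s(x))$. A translation fixes every slope, so there are elements $b(a)$ such that
\[
f(x+a)+s(x)=f(x+u+a)+b(a)\quad\text{for all }x,a\in V.
\]
It follows that $D_uf(x+a)-D_uf(x)=b(0)-b(a)$ does not depend on $x$. Hence each $D_uf$ is affine, contrary to the assumption on $f$.
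\end{proof}

\begin{lemma}\label{lem_aff}
If $f$ is not quadratic, then every isomorphism $\theta:\pi(g)\to\pi(f)$ has the form $\theta(x,y)=(A(x),\,M(y)+s(x))$ with $A,\,s$ affine and $M$ linear.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_vert} we have $\theta Z\theta^{-1}=Z$. So $\theta$ has the stated form for a linear permutation $M$, a permutation $A$ and some function $s$. Let $h$ be the permutation that $\theta$ induces on the slopes. Lemma \ref{lem_reg}, applied to $\theta G\theta^{-1}$, shows that $A$ and $h$ normalize $R$. Hence both are affine. It remains to show that $s$ is affine.

The map $(x,y)\mapsto(A(x),M(y))$ is an isomorphism from $\pi(g)$ to $\pi(M\circ g\circ A^{-1})$. After replacing $g$ by this function, we may assume that $A$ and $M$ are the identity. Replacing $f(x)$ by $f(x+h(0))$ does not change $\pi(f)$, so we may also assume that $h$ is linear. We then have
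\begin{equation}\label{eq_lines}
g(x+a)+s(x)=f(x+h(a))+b(a)\quad\text{for all }x,a\in V
\end{equation}
for suitable elements $b(a)$. Subtracting the equation for $a=0$, we get
\begin{equation}\label{eq_der}
D_ag=D_{h(a)}f+b(a)-b(0).
\end{equation}

Set $r(a)=h(a)-a$, and recall that $D_{a+a'}=D_a+S_aD_{a'}$. We apply this identity to both sides of Eqn. \eqref{eq_der}, written for $a+a'$, and use Eqn. \eqref{eq_der} for $a$ and $a'$. It follows that $S_aD_{h(a')}f$ and $S_{h(a)}D_{h(a')}f$ differ by a constant, i.e., $D_{h(a')}D_{r(a)}f$ is constant. As $h$ is onto, $D_{r(a)}f$ is affine for every $a$. Applying $D_{a'}$ to Eqn. \eqref{eq_der} now gives
\[
D_{a'}D_ag=D_{a'}\big(D_a+S_aD_{r(a)}\big)f=D_{a'}D_af+D_{a'}D_{r(a)}f.
\]
By interchanging $a$ and $a'$, we deduce that
\begin{equation}\label{eq_sym}
D_{a'}D_{r(a)}f=D_aD_{r(a')}f\quad\text{for all }a,a'\in V.
\end{equation}

Since $f$ is not quadratic, the linear map $r$ is not onto. So $r(a)=0$ for some $a\ne0$. By Eqn. \eqref{eq_sym}, each $D_{r(a')}f$ then has period $a$. As $f$ is planar, this forces $r(a')=0$ for all $a'$. Thus $h$ is the identity, $g-f$ is affine by Eqn. \eqref{eq_der}, and $s$ is affine by Eqn. \eqref{eq_lines} with $a=0$.
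\end{proof}

We are ready to prove Theorem \ref{thm_planar}. For $c\in\T$ and $a,b\in V$, let $e(c,a,b)$ be the multiplication by $c\,\zeta^{a\cdot x+b\cdot f(x)}$. These maps form a subgroup of $E(\cB_\infty)$ that is transitive on the $N^2$ rays outside $\cB_\infty$. By Lemma \ref{lem_semi}, the basis $\cB_\infty$ is full, and $e$ is an isomorphism from $\T\times V\times V$ onto $E(\cB_\infty)$. The subgroup $T(\cB_\infty)$ is given by $b=0$. The points of $\Pi(\cF^f)$ are therefore the homomorphisms
\[
\xi_{(x,y)}:\ e(c,a,b)\mapsto c\,\zeta^{a\cdot x+b\cdot y},\qquad (x,y)\in V\times V,
\]
and the ray $\ray{\delta_x}$ gives $\xi_{(x,f(x))}$. In these coordinates $D$ is the graph of $f$, and the groups $G$ and $Z$ of Section 4 are those of the present section. Hence $\Pi(\cF^f)\cong\pi(f)$.

An equivalence between the graphs of $f$ and $g$ preserves $Z$, since $Z\setminus\{0\}$ is the set of missing differences. It thus has the form $(x,y)\mapsto(A(x),\,M(y)+s(x))$, which is the same thing as an EA-equivalence. Now (i) follows from Theorem \ref{thm_plane}.

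Suppose that $f$ is not quadratic. If $\cF^f$ and $\cF^g$ are equivalent, then their planes are isomorphic by (i). Conversely, by Lemma \ref{lem_aff} an isomorphism $\pi(g)\to\pi(f)$ is an affine map of $V\times V$ that takes the graph of $g$ to a translate of the graph of $f$. So $f$ and $g$ are EA-equivalent. The same lemma shows that the stabilizer of the graph of $f$ in $\Aut(\pi(f))$ is isomorphic to $\Gamma(f)$. The orbit of this line consists of the $N^2$ nonvertical lines, so $|\Aut(\pi(f))|=N^2|\Gamma(f)|$.

By Theorem \ref{thm_bent}(i), every automorphism of $\cF^f$ has the form $U_{\gamma,A}$ with $A$ affine. The orbit of the ray $\ray{1}$ thus has size $N^2$, and up to scalars its stabilizer consists of maps $U_{1,A}$. Such a map preserves $\cF^f$ if and only if the components of $f\circ A$ and of $f$ coincide modulo affine functions, i.e., $A\in\Gamma(f)$. This proves (ii).

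Finally, suppose that $f$ is quadratic and $\pi(g)\cong\pi(f)$. Then $g$ is quadratic too, by (i) and (ii) with $f$ and $g$ interchanged. The product $x\ast y=D_xD_yf(0)$ defines a commutative presemifield, and $f(x)-\frac12\,x\ast x$ is affine. Hence quadratic planar functions are EA-equivalent exactly when their presemifields are strongly isotopic, i.e., isotopic with the same substitution in both factors. The map $(x,y)\mapsto(x,\,y-f(x))$ identifies $\pi(f)$ with the plane of this presemifield, and by Albert's theorem \cite{Al} two such planes are isomorphic exactly when the presemifields are isotopic.

An isotopism class contains at most two strong isotopism classes of commutative presemifields. This is due to Coulter and Henderson \cite{CH}, and we recall the argument. Take a commutative semifield in the class, with product $xy$. Up to strong isotopism, a commutative isotope has product $P(x)y$ for a linear permutation $P$ with $P(x)y=P(y)x$. Putting $y=1$ gives $P(x)=x\alpha$, and the condition then says that $\alpha$ lies in the middle nucleus, which is a finite field. For a nonzero $\beta$ in this field, the substitution $(x,y)\mapsto(x\beta,y\beta)$ replaces $\alpha$ by $\alpha\beta^2$. So there are at most two classes.

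To see that two classes occur, let $q\equiv1\pmod4$ and let $l>2$ be even. Feng and Li \cite[Theorems 3.1 and 4.1]{FL} proved that the Budaghyan-Helleseth presemifields $BH(q,l,1)$ and $BH(q,l,l-1)$ of order $q^{2l}$ are isotopic but not strongly isotopic. This finishes the proof of Theorem \ref{thm_planar}.
\vspace*{3mm}

We end with the Coulter-Matthews functions. Let $n\ge2$ and $N=3^n$. By \cite{CM}, the function $f_k(x)=x^{(3^k+1)/2}$ is planar on $\F_N$ if $\gcd(k,2n)=1$. Since $N-1$ divides $(3^{2n}-1)/2$, it depends only on $k$ modulo $2n$, and $f_{2n-k}(x)^{3^k}=f_k(x)$. We may therefore assume that $1\le k<n$, which leaves $\varphi(2n)/2$ values of $k$.

\begin{thm}\label{thm_CM}
The complete sets $\cF^{f_k}$ with $1\le k<n$ and $\gcd(k,2n)=1$ are pairwise inequivalent. For $k>1$, the group $\Aut(\cF^{f_k})/\T$ has order $nN^2(N-1)$.
\end{thm}

In view of Theorem \ref{thm_planar}, this can be deduced from the results of \cite{DR} on the planes. We give a short proof by comparing coefficients.

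\begin{proof}
Set $x_j=x^{3^j}$, with subscripts modulo $n$. Every function $\F_N\to\F_N$ is uniquely a polynomial in the $x_j$'s with all exponents at most $2$. Its total degree, if at least $2$, is invariant under EA-equivalence. We have
\[
F_j:=f_k(x)^{3^j}=x_j^2x_{j+1}\cdots x_{j+k-1},
\]
so $f_k$ has degree $k+1$. The first claim follows from Theorem \ref{thm_planar}(i).

Let $k>1$. The $n(N-1)$ maps $x\mapsto ax^{3^j}$ with $a\ne0$ lie in $\Gamma(f_k)$. By Theorem \ref{thm_planar}(ii), it suffices to show that there are no others. Take $A(x)=L(x)+c$ in $\Gamma(f_k)$, with $L(x)=\sum_ia_ix_i$ and with associated linear map $M(y)=\sum_jb_jy^{3^j}$. Let $L_t$ be the linear form in the $x_i$'s that represents $L(x)^{3^t}$. The relations $x_j^3=x_{j+1}$ lower the degree, so the terms of degree $k+1$ in $f_k\circ A$ and $M\circ f_k$ give
\[
L_0^2L_1\cdots L_{k-1}=\sum_jb_jF_j\quad\text{in }\F_N[x_0,\ldots,x_{n-1}]/(x_0^3,\ldots,x_{n-1}^3).
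\]
In this ring $L_0^3=0$ and $x_jF_j=0$. Multiplying by $L_0$, we get
\[
\sum_{i\ne j}a_ib_j\,x_iF_j=0.
\]
The monomials $x_iF_j$ with $i\ne j$ are nonzero, and they are pairwise distinct. Indeed, if such a monomial has only one squared variable, then this variable is $x_j$. If it has two, then its variables are indexed by the cyclic interval $\{j,\ldots,j+k-1\}$, which determines $j$ because $k<n$. In both cases $i$ is then determined as well.

Hence $a_ib_j=0$ whenever $i\ne j$. Since $M\ne0$, the map $L$ is a monomial. After composing with its inverse, we may assume that $A(x)=x+c$. The terms of degree $k+1$ now show that $M$ is the identity, so $D_cf_k$ is affine. The coefficient of $x_0x_1\cdots x_{k-1}$ in $D_cf_k$ is $2c$, and $k>1$. Therefore $c=0$.
\end{proof}

Theorem \ref{thm_bent} applies to every mubent set. An affine plane is now attached to the MUBs of such a set in the following two cases:
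\begin{enumerate}
\item[(1)] if the set is quadratic, the translation plane of \cite{CCKS};
\item[(2)] if the set is closed, the plane $\Pi(\cF)$ of Theorem \ref{thm_plane}.
\end{enumerate}
These two cases contain all the examples listed in \cite{Ka12,Ka26}. We do not know whether there is a mubent set that is neither quadratic nor closed.

\end{document}
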